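# Multioutcome protocol for Bell correlations in spin-$f$ condensates: unbounded violation and the optimal squeezing threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two-body Bell inequalities that use all $2f$ squeezed modes of a spin-$f$ Bose–Einstein condensate jointly, through measurements with $2f+1$ outcomes. The normalized Bell correlator of the known multisetting protocols saturates near $-0.31$ for every $f$, and that of the known three-outcome inequality at $-0.375$. Ours reaches $-0.46$, $-1.09$ and $-1.59$ for $f=1,2,3$, and diverges as $-f/\ln f$. Among data-driven inequalities without one-body terms, this growth is optimal over all states and measurements, including its constant. We also determine, to leading order in $f$, the squeezing that is necessary and sufficient for detection at a given condensate depletion. A noise reduction of order $\ln f/f$ suffices, whereas two-outcome measurements require order $1/\ln f$. The witnesses involve only the squeezed variances and the population of the $m=0$ level.

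## I. Introduction

Permutationally invariant Bell inequalities with one- and two-body terms [1] allow Bell correlations to be detected in large ensembles by collective measurements [2]. Wagner *et al.* extended them to many two-outcome settings [3]. Müller-Rigat *et al.* developed a data-driven construction for arbitrary spin [4].

Kobus, Li, Gajda, You and Witkowska applied this approach to spin-$f$ Bose–Einstein condensates (BECs), in which spin mixing squeezes $2f$ modes [5]. Their inequality is a weighted sum over $f$ blocks, so its normalized correlator $L/E_{\max}$ cannot be lower than that of the best block. They obtain $-0.285$ with three settings per block and a fitted limit of $-0.317$. Chen, Hu and Tura then optimized two-outcome inequalities with a rank-one two-body term and found the limit $1-\coth1\approx-0.313$ [6]. For spin 1, a three-outcome inequality that uses both modes was derived in Ref. [7] and recently tested [8]. In the same normalization its quantum minimum is $-3/8$. These results leave open how much can be gained from many squeezed modes.

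In this work we show that the gain is unbounded, and we find its optimal rate. We give two families of inequalities whose settings involve all Zeeman levels. The first increases the normalized violation, and the second reduces the squeezing needed for a violation. A local model valid for all generalized measurements (POVMs) shows that both are asymptotically optimal. We also prove that two-outcome measurements cannot achieve either scaling.

Several ingredients have precedents. Sums over rotated settings were used for many-body singlets [4,9], and many outcomes are known to give unbounded bipartite violations [10]. Our local model uses an accept-or-reject step in the spirit of Barrett [11].

## II. Multimode squeezing in spin-$f$ BECs

Consider $N$ atoms with $d=n+1$ levels, where $n=2f$. Let $|0\rangle$ be the $m=0$ level, and let $|i\rangle$, $i=1,\dots,n$, be the modes $(|\mu\rangle\pm|-\mu\rangle)/\sqrt2$ with $\mu=1,\dots,f$. We choose their phases so that the squeezed quadratures are
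$$
\hat J_{\min,i}=\tfrac12\sum_{j=1}^NX_i^{(j)},\qquad X_i=|0\rangle\langle i|+|i\rangle\langle0| .
$$
For $v\in\mathbb R^n$ we write $|v\rangle=\sum_iv_i|i\rangle$.

Let $\rho$ be the one-atom state averaged over the atoms. We define the depletion $\epsilon=1-\langle0|\rho|0\rangle$ and set $p_0=1-\epsilon$, $p=\epsilon/n$ and $D=p_0-p$. For a one-atom observable $H$, the two-body data are
$$
\tilde C(H)=\frac1N\operatorname{Var}\Big(\sum_jH^{(j)}\Big)-\operatorname{tr}\rho H^2,\qquad \Gamma(H)=\tilde C(H)+(\operatorname{tr}\rho H)^2 . \tag{1}
$$
We quantify squeezing by the mean noise reduction
$$
s=-\frac1n\sum_i\tilde C(X_i)=p_0+p-\frac4{nN}\sum_i(\Delta\hat J_{\min,i})^2 . \tag{2}
$$
For negligible depletion and a common squeezing parameter $\xi^2$, this is $s=1-\xi^2$. The ideal limit of Ref. [5] is $s\to1$.

Our witnesses hold for every state. To discuss their optimality, we call a sequence of states *evenly squeezed* if, as $N\to\infty$, its data converge to
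$$
\rho=p_0|0\rangle\langle0|+p\sum_i|i\rangle\langle i|,\qquad \Gamma(H)\ge-s\sum_i(\operatorname{Re}H_{0i})^2\quad\text{for all }H, \tag{3}
$$
with $s\geq0$ and equality for $H=X_i$.

The standard undepleted-pump state, with a squeezed vacuum in each mode, is an example. It has $\epsilon=0$ and
$$
\Gamma(H)=\sum_i\big[(\xi^2-1)(\operatorname{Re}H_{0i})^2+(\xi^{-2}-1)(\operatorname{Im}H_{0i})^2\big].
$$
Depolarizing each atom with probability $\gamma$ multiplies $\Gamma$ by $(1-\gamma)^2$. This gives Eq. (3) with $\epsilon=\gamma n/d$ and $s=(1-\gamma)^2(1-\xi^2)$.

## III. Multioutcome Bell inequalities for spin-nematic squeezed states

We state the results here and derive them in the appendices.

Attach a real vector $u_{\alpha a}$ and a number $c_{\alpha a}$ to outcome $a$ of setting $\alpha$. A deterministic strategy $a(\cdot)$ of one party defines
$$
z=\sum_\alpha u_{\alpha a(\alpha)},\qquad w=\sum_\alpha c_{\alpha a(\alpha)} .
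$$
Put $\beta=\max_{a(\cdot)}(|z|^2-w)$ and $E_{\max}=N\beta$. Every local model satisfies
$$
L=E_{\max}+\sum_j\langle w_j\rangle+\sum_{j\ne j'}\langle z_j\cdot z_{j'}\rangle-\Big|\sum_j\langle z_j\rangle\Big|^2\ge0 . \tag{4}
$$
This is the data-driven inequality of Refs. [4,5], with its positive semidefinite matrix written as the Gram matrix of the $u_{\alpha a}$. Whenever we quote $L/E_{\max}$, the labels sum to zero over the outcomes of each setting, as the labels $\pm1/2$ of Ref. [5] do.

All atoms are measured with the same POVMs $\{M_{\alpha a}\}$. With $\hat z=\sum u_{\alpha a}M_{\alpha a}$ and $\hat w=\sum c_{\alpha a}M_{\alpha a}$, the quantum value is
$$
L/N=\beta+\operatorname{tr}\rho\hat w+\sum_l\tilde C(\hat z_l). \tag{5}
$$

### A. Unbounded violation

Let $e_0,\dots,e_n\in\mathbb R^n$ be the unit vertices of a regular simplex, so that $e_a\cdot e_b=-1/n$ for $a\ne b$. Each orthogonal matrix $U$ defines an orthonormal basis
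$$
|\psi_a^U\rangle=\frac{|0\rangle+\sqrt n\,|Ue_a\rangle}{\sqrt d},\qquad a=0,\dots,n . \tag{6}
$$
We use $k$ such bases, with labels $u=Ue_a/k$ and $c=0$.

**Result 1.** *For each choice of settings below, every state of any number of atoms gives*
$$
L/E_{\max}=1-s/\beta . \tag{7}
$$

*(a) The two settings $U=\pm\mathbb 1$ have $\beta=d/(2n)$.*

*(b) For $f=1$, the $k\ge2$ rotations by $2\pi\alpha/(3k)$, $\alpha=1,\dots,k$, have $\beta=3/[4k^2\sin^2(\pi/3k)]$.*

*(c) In the limit of uniformly distributed $U$,*
$$
\beta=\frac dn\left(\frac{\mathbb E\max_{1\le a\le d}g_a}{\chi_n}\right)^2 . \tag{8}
$$
*Here the $g_a$ are independent standard normal variables, and $\chi_n$ is the mean length of a standard Gaussian vector in $\mathbb R^n$.*

*(d) There are $k=2f$ settings with $\beta\le(1+o(1))\,2\ln d/d$.*

For $s\to1$, the correlator therefore reaches $-(1+o(1))f/\ln f$. The next result shows that more than two outcomes are needed for this, and that the rate cannot be improved without one-body terms.

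**Result 2.** *Consider an arbitrary state and arbitrary POVMs.*

*(a) Every two-outcome inequality (4), in any local dimension, obeys $L/E_{\max}\ge1-\pi/2\approx-0.571$.*

*(b) Every inequality (4) with $c=0$ obeys $L/E_{\max}\ge-(1+o(1))\,d/(2\ln d)$ on $d$-level atoms. The $o(1)$ term depends only on $d$.*

Part (a) adapts the $\pi/2$ theorem for positive semidefinite forms [12] to include one-body terms. It implies that the value $-1.02$, estimated in an appendix of Ref. [5] for an additional mixing interaction, cannot be attained with two-outcome measurements.

### B. Optimal squeezing threshold

Equation (7) detects Bell correlations when $s>\beta$. At small depletion, one-body terms lower this threshold. Let $U_1,\dots,U_n$ be the columns of $U$, and let $\bar U$ be their average. We use the orthonormal bases
$$
|\psi_0\rangle=\cos\theta\,|0\rangle-\sqrt n\sin\theta\,|\bar U\rangle,\qquad
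|\psi_a\rangle=\frac{\sin\theta}{\sqrt n}|0\rangle+|U_a-(1-\cos\theta)\bar U\rangle . \tag{9}
$$
A setting is a pair $(U,t)$ with $0\le t\le T$, and $\theta=\theta(t)$ is any continuous function. Outcome $0$ has zero labels. Outcome $a\ge1$ has $u=U_a$ and $c=2\kappa_nt/n$, where
$$
\kappa_n=\mathbb E\max(0,g_1,\dots,g_n)^2 .
$$
Integrating over the settings gives the witness
$$
s\le\frac{\kappa_n}{n}\;\frac{2\int_0^Tt\,(\epsilon+D\sin^2\theta)\,dt}{\left[\int_0^T\sin\theta\,\big(1-\frac{1-\cos\theta}{n}\big)dt\right]^2}. \tag{10}
$$
Any state that violates Eq. (10) violates an inequality (4) with finitely many projective settings.

The benchmark is the witness of Ref. [3] in the limit of infinitely many settings. Applied to one mode of population $p$, with atoms in the other modes given zero labels, it has the threshold
$$
s_1=\frac{2D}{\ln(p_0/p)} . \tag{11}
$$

**Result 3.** *For $0<\epsilon\le1/2$, let*
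$$
s_*=\frac{8\ln n}{n}\,\frac{1-\epsilon}{2+\ln[(1-\epsilon)/\epsilon]} . \tag{12}
$$
*There is a sequence $\omega_n\to0$, independent of $\epsilon$, such that:*

*(a) Every state with depletion $\epsilon$ and $s>(1+\omega_n)s_*$ violates Eq. (10) for suitable $\theta$ and $T$.*

*(b) Take an evenly squeezed sequence with $s<(1-\omega_n)s_*$ and any fixed finite set of POVMs. For all large $N$, a local model reproduces all permutationally averaged one- and two-body probabilities.*

*(c) For two-outcome POVMs and every $f\geq1$, the conclusion of (b) holds whenever $s<(2/\pi)s_1$.*

Thus $s_*$ is the asymptotically exact threshold for all two-body permutationally invariant inequalities, whether or not they have the form (4). At fixed depletion it is of order $\ln f/f$. Two-outcome measurements need $s$ of order $1/\ln f$.

## IV. Values for $f=1,2,3$

Table I evaluates Result 1 at $s\to1$. The expected maxima of five and seven standard normal variables are $1.16296$ and $1.35218$ [13]. For $f=1$, Eq. (8) gives $\beta=27/(4\pi^2)$.

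The inequality of Refs. [7,8] has quantum minimum $-N/2$. Centering its one-body labels gives $E_{\max}=4N/3$, and hence the value $-3/8$.

**Table I.** Normalized correlator $L/E_{\max}$ in the ideal limit.

| Inequality | $f=1$ | $f=2$ | $f=3$ |
|---|---|---|---|
| Two outcomes, $k\to\infty$ [5,6] | $-0.313$ | $-0.313$ | $-0.313$ |
| Three outcomes, on one pair of modes [7,8] | $-0.375$ | $-0.375$ | $-0.375$ |
| Eq. (7), $k=2$ | $-1/3$ | $-3/5$ | $-5/7$ |
| Eq. (7), $k\to\infty$ | $-0.462$ | $-1.091$ | $-1.589$ |

For $f=1$, three settings already give $-0.404$. For $f\ge2$, two settings surpass every two-outcome inequality (4).

The improvement applies at squeezing levels that have been reached. Reference [8] reports the value $W=0.52(7)$ for
$$
W=5\epsilon+\frac{12}{N}\sum_{i=1}^2\langle\hat J_{\min,i}^2\rangle .
$$
Equation (2) implies $s\ge1-W/6$. Result 1(c) then gives $L/E_{\max}\le-0.34(2)$, compared with $-0.28(1)$ for the inequality used there.

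For the thresholds at small $f$, we take $\theta=\operatorname{arccot}t$ and $T^2=D/\epsilon$ in Eq. (10). With $\ell=\ln(1+T^2)$, the witness becomes
$$
s\le\frac{\kappa_n}n\,\frac{D(1+\ell)}{[(1-1/n)\operatorname{arsinh}T+\ell/(2n)]^2}. \tag{13}
$$
As $\epsilon\to0$, the ratio of this threshold to $s_1$ tends to $2\kappa_n/n$. This ratio is below one for every $f\geq1$. Indeed, $\max(0,g_1,\dots,g_n)^2\le\sum_a\max(0,g_a)^2$, with strict inequality on an event of positive probability.

Table II uses $\kappa_2=3/4+1/(2\pi)$ and the bounds $\kappa_4<1.552$ and $\kappa_6<2.022$, which follow from the second moments of normal maxima [13].

**Table II.** Noise reduction $s$ needed for detection at $\epsilon=10^{-3}$.

| Witness | $f=1$ | $f=2$ | $f=3$ |
|---|---|---|---|
| Two-mode witness of Ref. [8] | $0.667$ | – | – |
| Single-mode witness, Eq. (11) | $0.263$ | $0.241$ | $0.230$ |
| Eq. (13) | $0.249$ | $0.194$ | $0.164$ |

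## V. Conclusions

Measurements that resolve all levels of a spin-$f$ atom turn simultaneous squeezing into a Bell violation that grows as $f/\ln f$. They also reduce the required squeezing to the value (12), below which the two-body data of evenly squeezed states admit a local model. Both figures of merit improve already for spin 1, using the same collective observables as Ref. [5].

The optimality statements are asymptotic in $f$, and we do not claim that the entries for $f=1,2,3$ are optimal. The full gain requires all $2f$ modes to be squeezed, which for $f>1$ calls for tuned interactions such as those identified in Ref. [5]. As with other collective witnesses, evaluating Eqs. (7) and (10) from ensemble data assumes a quantum description of the measurements.

## Appendix A: Classical bound and continuous settings

In a local model,
$$
L=\sum_l\operatorname{Var}\Big(\sum_jz_{j,l}\Big)+\sum_j\langle\beta+w_j-|z_j|^2\rangle .
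$$
Each term is nonnegative, which proves Eq. (4).

Since $|z|^2=\max_y(2y\cdot z-|y|^2)$, we also have
$$
\beta=\max_y\Big[\sum_\alpha\max_a(2y\cdot u_{\alpha a}-c_{\alpha a})-|y|^2\Big]. \tag{A1}
$$
When the sum over settings is an integral over a compact set, we approximate the measure weakly by finitely supported measures and absorb the weights into the labels. All our integrands are jointly continuous, and $y$ can be restricted to a fixed ball. Hence $\beta$, $\hat z$ and $\hat w$ converge, and any strict violation persists with finitely many settings.

## Appendix B: Derivation of Result 1

The simplex satisfies $\sum_ae_a=0$ and $\sum_ae_ae_a^T=(d/n)\mathbb 1$. Therefore
$$
\sum_a(Ue_a)_i|\psi_a^U\rangle\langle\psi_a^U|=\frac{X_i}{\sqrt n}+\frac nd\sum_a(Ue_a)_i|Ue_a\rangle\langle Ue_a| . \tag{B1}
$$
The last term is odd in $U$, so it cancels whenever the settings come in pairs $\pm U$. In case (b) it contains only angular harmonics of orders 1 and 3, which cancel over $3k>3$ equally spaced directions. In all cases $\hat z_i=X_i/\sqrt n$, and Eq. (5) gives Eq. (7). It remains to compute $\beta=\max|z|^2$.

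(a) Here $z=(e_a-e_b)/2$, whose largest squared length is $d/(2n)$.

(b) The convex hull of the possible $z$ is the Minkowski average of $k$ rotated triangles. This is a regular $3k$-gon of side $\sqrt3/k$, with circumradius $\sqrt3/[2k\sin(\pi/3k)]$.

(c) The convex hull is a ball of radius $\mathbb E_U\max_ay\cdot Ue_a$, where $y$ is any unit vector. This radius equals $\mathbb E\max_a(e_a\cdot g)/\chi_n$ for a standard Gaussian vector $g$. The variables $e_a\cdot g$ have the same joint law as $\sqrt{d/n}\,(g_a-\bar g)$, where $\bar g$ is the average of $d$ independent normal variables $g_a$. This gives Eq. (8).

(d) Take $k/2$ independent Haar matrices $U^{(\alpha)}$ together with their negatives. A fixed strategy gives $z=(2/k)\sum_\alpha U^{(\alpha)}y_\alpha$, with fixed vectors satisfying $|y_\alpha|^2\le d/(2n)$.

A uniform unit vector is the conditional mean of $g/\chi_n$ given the direction of $g$. Jensen's inequality and Gaussian concentration therefore give, for $\lambda>0$,
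$$
\mathbb Ee^{\lambda|z|}\le\mathbb Ee^{\lambda b|g|}\le e^{\lambda b\chi_n+\lambda^2b^2/2},\qquad b=\frac{1}{\chi_n}\sqrt{\frac d{nk}} .
$$
Summing over the $d^k$ strategies and optimizing $\lambda$ yields
$$
\mathbb E\sqrt\beta\le\sqrt{\frac dn}\left(\frac1{\sqrt k}+\frac{\sqrt{2\ln d}}{\chi_n}\right).
$$
Some choice of matrices satisfies this bound. Taking $k=n$ and using $\chi_n\sim\sqrt n$ proves (d).

## Appendix C: Derivation of Eq. (10) and Result 3(a)

We integrate with the Haar probability measure in $U$ and the Lebesgue measure in $t$, and write $x_+=\max(x,0)$. For every $y$,
$$
\mathbb E_U\int_0^T2\Big(\max_ay\cdot U_a-\frac{\kappa_nt}n\Big)_+dt\le\frac n{\kappa_n}\,\mathbb E_U\big(\max_ay\cdot U_a\big)_+^2=|y|^2 .
$$
The equality holds because $U^Ty$ has a uniform direction and $\mathbb E|g|^2=n$. Equation (A1) then gives $\beta=0$.

Terms odd in $U$ average to zero. Using also $\mathbb E_U[(Ux)_i(Ux')_{i'}]=\delta_{ii'}\,x\cdot x'/n$, we obtain from Eq. (9)
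$$
\hat z_i=\frac{G}{\sqrt n}X_i,\qquad G=\int_0^T\sin\theta\,\Big(1-\frac{1-\cos\theta}n\Big)dt .
$$
For any $\rho$, the probability of an outcome $a\ne0$, averaged over $U$, is $\epsilon+D\sin^2\theta$. Thus
$$
\frac LN=\frac{2\kappa_n}n\int_0^Tt\,(\epsilon+D\sin^2\theta)\,dt-sG^2 ,
$$
which gives Eq. (10).

Now choose $\theta=\arcsin\min(1,1/t)$ and $T=\sqrt{p_0/\epsilon}\geq1$, and put
$$
\Lambda=1+\tfrac12\ln(p_0/\epsilon)\ge1 .
$$
The numerator in Eq. (10) is $\epsilon T^2+D(1+2\ln T)\le2p_0\Lambda$. Since $1-\cos\theta\le\sin^2\theta$, we have $G\ge\Lambda-3/(2n)$. The union bound gives
$$
\kappa_n\le\int_0^\infty\min(1,ne^{-x/2})\,dx=2\ln n+2 .
$$
The threshold is therefore at most
$$
\frac{4p_0(\ln n+1)}{n\Lambda}\Big(1-\frac3{2n}\Big)^{-2}=(1+o(1))\,s_* ,
$$
uniformly in $\epsilon$.

## Appendix D: Classical response functions for all POVMs

We construct one hidden vector $Y$ whose correlations with the outcomes reproduce the matrix elements $\operatorname{Re}\langle0|M_a|i\rangle$ of every POVM. The variance of $Y$ will set the threshold. In this appendix, $g$ is a standard Gaussian vector of any finite dimension, and no bound depends on that dimension.

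**Lemma 1.** *For small $\delta>0$ there is $\tau(\delta)$, with $\tau(\delta)\sim\sqrt{2\ln(1/\delta)}$ as $\delta\to0$, with the following property. Let finitely many unit vectors $\nu_a$ and weights $\sigma_a\ge0$ satisfy $\sum\sigma_a\le1$ and $\sum\sigma_a\nu_a\nu_a^T\le\delta\mathbb 1$. Then there are functions $\phi_a(g)\ge0$ with*
$$
\sum_a\phi_a\le1,\qquad\mathbb E\phi_a\le\sigma_a,\qquad\mathbb E[\phi_ag]=\tau\sigma_a\nu_a .
$$

*Proof.* Let $Q(t)=\Pr(g_1>t)$ and $S_t(g)=\sum_a\sigma_a\mathbf 1[\nu_a\cdot g>t]$, so that $\mathbb ES_t\le Q(t)$. Expanding the indicator in normalized Hermite polynomials, with coefficients $h_l$, gives
$$
\operatorname{Var}S_t=\sum_{l\ge1}h_l^2\sum_{a,b}\sigma_a\sigma_b(\nu_a\cdot\nu_b)^l\le\delta\,Q(t). \tag{D1}
$$
Here $\sum_{l\geq1} h_l^2\le Q(t)$. For $l\ge2$ the inner sum is at most $\delta$ by hypothesis. For $l=1$ it is $|\sum\sigma_a\nu_a|^2\le\delta$ by the Cauchy–Schwarz inequality.

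Fix $t>0$ by $Q(t)=t^8\delta$. Then $t\sim\sqrt{2\ln(1/\delta)}$, and the estimates below hold for large $t$. Set $Z=(1+6/t)Q(t)$. We first show that $S_t\le Z$ is likely even when $\nu_a\cdot g$ is large.

Fix $a$ and $x\in(t,2t]$, and write $g=x\nu_a+g_\perp$. The indices $b$ with $|\nu_b\cdot\nu_a|>t^{-3}$ have total weight at most $t^6\delta=Q(t)/t^2$. Let $g'=x'\nu_a+g_\perp$, where $x'$ is an independent standard normal variable. If $|x'|\le t$, every other index satisfies $|\nu_b\cdot(g-g')|\le3/t^2$. In that case
$$
S_t(g)\le Q(t)/t^2+S_{t'}(g'),\qquad t'=t-3/t^2 .
$$

The bound $-Q'/Q\le t+1/t$ on $[t',t]$ gives $Q(t')\le(1+4/t)Q(t)$. The vector $g'$ is standard Gaussian, so Eq. (D1) and Chebyshev's inequality give
$$
\Pr\big[S_{t'}(g')>Q(t')+Q(t)/t\big]\le2t^{-6}.
$$
Hence, for every $x\in(t,2t]$,
$$
\Pr_{g_\perp}[S_t(g)>Z]\le2t^{-6}+2Q(t)\le3t^{-6}. \tag{D2}
$$

Let $A_a$ be the set of $g=x\nu_a+g_\perp$ for which $t<x\le2t$ and $S_t(x\nu_a\pm g_\perp)\le Z$ for both signs. Define $\phi_a=\sigma_a\mathbf 1_{A_a}/Z$. Then $\sum_a\phi_a\le\mathbf 1[S_t\le Z]\,S_t/Z\le1$ and $\mathbb E\phi_a\le\sigma_a$.

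The set $A_a$ is invariant under $g_\perp\to-g_\perp$, so $\mathbb E[\phi_ag]=\tau_a\sigma_a\nu_a$ for a scalar $\tau_a$. By Eq. (D2),
$$
\tau_a\ge t\,[Q(t)-Q(2t)]\,(1-6t^{-6})/Z\ge t-7 .
$$
Set $\tau=t-7$ and multiply each $\phi_a$ by $\tau/\tau_a$. ∎

We next introduce a random scale $R$. For $0<\epsilon\le1/2$, let $r_0=1/(2p_0)$ and $r_1=1/(2\sqrt{p_0\epsilon})$. Let $R\in[r_0,r_1]$ be independent of $g$, with
$$
\Pr(R\ge r)=\epsilon+\frac1{4p_0r^2},\qquad r_0\le r\le r_1 .
$$
This law has an atom of mass $2\epsilon$ at $r_1$. Integration gives
$$
\mathbb ER=1,\qquad\mathbb ER^2=\Lambda/(2p_0). \tag{D3}
$$

For $0\le x\le1$ we define a function $H_x$ with values in $[0,1]$. Put $x_*=\sqrt{\epsilon/p_0}$. If $x>x_*$, let $H_x(r)=\mathbf 1[r\ge1/(2p_0x)]$. Otherwise let $H_x(r)=(x/x_*)\mathbf 1[r=r_1]$. In both cases, direct evaluation gives
$$
\mathbb E[RH_x(R)]=x,\qquad\mathbb EH_x(R)\le\epsilon+p_0x^2 . \tag{D4}
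$$

**Lemma 2.** *For large $n$ there is $K_n$, independent of $\epsilon$ and with $K_n^2\sim n/(2\ln n)$, such that $Y=K_nRg$ has the following property. Let $q_a$ be a finite probability distribution. Let numbers $x_a\ge0$ and vectors $v_a$ satisfy*
$$
\sum x_a^2\le1,\quad\sum v_av_a^T\le\mathbb 1,\quad\sum|v_a|^2\le n,\quad\sum x_av_a=0,\quad q_a\ge p_0x_a^2+\frac\epsilon n|v_a|^2 .
$$
*Then there are functions $\phi_a(R,g)\ge0$ with*
$$
\sum_a\phi_a=1,\qquad\mathbb E\phi_a=q_a,\qquad\mathbb E[\phi_aY]=x_av_a . \tag{D5}
$$

*Proof.* It suffices to obtain the first two relations with $\le$ in place of equality. Indeed, the remainder $\bar\phi=1-\sum\phi_a$ then satisfies $\mathbb E[\bar\phi Y]=0$. If it is nonzero, we add $\bar\phi\,(q_a-\mathbb E\phi_a)/\mathbb E\bar\phi$ to each $\phi_a$.

Set $\phi_a=0$ when $v_a=0$. For the other outcomes, put
$$
\nu_a=v_a/|v_a|,\qquad b_a=|v_a|^2/n,\qquad\gamma_a=x_a\sqrt{b_a}.
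$$
Then $\sum b_a\le1$ and $\sum\gamma_a\le1$. Let $\eta=1/\ln n$, and call $a$ *regular* if $x_a\le\sqrt{b_a}/\eta^2$.

*Regular outcomes.* With sums restricted to regular $a$, define
$$
\sigma_a^0=b_aH_{\min(1,x_a/\sqrt{b_a})}(R),\qquad\zeta_a=(\gamma_a-b_a)_+,\qquad F=1+\eta-\sum_a\sigma_a^0 .
$$
Equation (D4) gives $\mathbb E[R\sigma_a^0]=\gamma_a-\zeta_a$. Also $\eta\le F\le1+\eta$, and $\bar F:=\mathbb E[RF]\ge\eta+\sum\zeta_a$. The weights $\sigma_a=\sigma_a^0+\zeta_aF/\bar F$ therefore satisfy
$$
\mathbb E[R\sigma_a]=\gamma_a,\qquad\sum_a\sigma_a\le1+\eta,\qquad\sigma_a\le\frac{1+\eta}\eta\max(b_a,\gamma_a)\le\frac{1+\eta}{\eta^3}\,b_a .
$$
Since $R\ge1/(2p_0)$, we have $\mathbb EF\le2p_0\bar F$. Together with $2\zeta_a\le(x_a^2-b_a)_+$, this gives
$$
\mathbb E\sigma_a\le\epsilon b_a+p_0\min(x_a^2,b_a)+2p_0\zeta_a\le q_a .
$$

The weights take finitely many values as $R$ varies. For each of them, apply Lemma 1 to $\sigma_a/(1+\eta)$ with $\delta=1/(n\eta^3)$, and multiply the resulting functions by $1-\eta$. These functions sum to at most $1-\eta$ and obey
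$$
\mathbb E\phi_a\le q_a,\qquad\mathbb E[\phi_aRg]=\tau'\gamma_a\nu_a,\qquad\tau'=\frac{1-\eta}{1+\eta}\,\tau(\delta)\sim\sqrt{2\ln n}. \tag{D6}
$$

*Other outcomes.* These have $\gamma_a\le\eta^2x_a^2$. Set $\phi_a=\sqrt{2\pi}\,\tau'\gamma_a\mathbf 1[\nu_a\cdot g>0]$, which satisfies the second relation in Eq. (D6). For large $n$, these functions sum to at most $\sqrt{2\pi}\,\tau'\eta^2\le\eta$. Their means are at most $\eta x_a^2/2\le q_a$.

All the functions together sum to at most one. Since $\sqrt n\,\gamma_a\nu_a=x_av_a$, the choice $K_n=\sqrt n/\tau'$ completes the proof. ∎

## Appendix E: Optimality for arbitrary measurements

### 1. Result 3(b)

Refine each POVM into rank-one elements $|\psi_a\rangle\langle\psi_a|$. Write $|\psi_a\rangle=x_a|0\rangle+|v_a\rangle+i|v_a'\rangle$, with $x_a\ge0$ and real $v_a,v_a'$. Completeness of the POVM and Eq. (3) give the hypotheses of Lemma 2, with $q_a=\langle\psi_a|\rho|\psi_a\rangle$. After the refined outcomes are merged again, every POVM has response functions with
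$$
\mathbb E\phi_a=\operatorname{tr}\rho M_a,\qquad\mathbb E[\phi_aY_i]=\operatorname{Re}\langle0|M_a|i\rangle,\qquad\mathbb EY=0,\qquad\mathbb EYY^T=J\mathbb 1 . \tag{E1}
$$
Here $J=K_n^2\Lambda/(2p_0)=(1+o(1))/s_*$. It remains to show that Eq. (E1) and $sJ<1$ imply a local model. This step is a version of the large-$N$ completeness of the data-driven method [4].

Discard vanishing POVM elements. Encode a one-party strategy $\lambda$ by its vector $r(\lambda)$ of outcome indicators, omitting one outcome per setting. These vectors affinely span their space. Let $\hat r$ be the corresponding vector of POVM elements.

Draw the outcomes of different settings independently given $(R,g)$. This defines a distribution $P$ on strategies with mean $\operatorname{tr}\rho\hat r$. For any real vector $y$, Bessel's inequality gives
$$
\operatorname{Var}_P(y\cdot r)\ge J^{-1}\sum_i\big(\operatorname{Re}\langle0|y\cdot\hat r|i\rangle\big)^2 .
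$$

Now give $P$ weight $sJ$ and mix it with the product distribution that has the same marginals. Because $\rho$ has full rank, the product distribution has full support and a positive definite covariance. Call the mixture $P$ again. By Eq. (3),
$$
\Sigma=\operatorname{Cov}_P(r)+\Gamma(\hat r)>0,
$$
where $\Gamma(\hat r)$ is the matrix of the quadratic form $y\mapsto\Gamma(y\cdot\hat r)$.

Let $\rho_N$ and $\Gamma_N$ be the data at finite $N$. Full support allows us to choose $P_N\to P$ with mean $\operatorname{tr}\rho_N\hat r$. Put $\Sigma_N=\operatorname{Cov}_{P_N}(r)+\Gamma_N(\hat r)$, so that $\Sigma_N\to\Sigma$.

A local model is specified by the random numbers $N_\lambda$ of parties that use each strategy. By Eq. (1), it reproduces the quantum data if
$$
\mathbb EN_\lambda=NP_N(\lambda),\qquad\frac1N\operatorname{Cov}\Big(\sum_\lambda N_\lambda r(\lambda)\Big)=\Sigma_N .
$$
The normalized covariances attainable with these means form a convex set $\mathcal K_N$.

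Given any $\Sigma'\ge0$, choose bounded, centered random variables $\zeta_\lambda$ with $\sum\zeta_\lambda=0$ and $\operatorname{Cov}(\sum\zeta_\lambda r(\lambda))=\Sigma'$. Round the numbers $NP_N(\lambda)+\sqrt N\zeta_\lambda$ to integers without bias, fixing the last one by the total $N$. For large $N$ they are nonnegative, and the rounding errors are bounded. Hence the distance from $\Sigma'$ to $\mathcal K_N$ tends to zero.

Apply this to the vertices of a simplex of positive matrices that contains $\Sigma$ in its interior. Convexity then gives $\Sigma_N\in\mathcal K_N$ for all large $N$.

### 2. Result 2(b)

Let $\bar z=\operatorname{tr}\rho\hat z$. It lies in the convex hull of the classical vectors $z$, so $|\bar z|^2\le\beta$. Equation (1) gives $\tilde C(H)\ge-\operatorname{tr}\rho H^2$, and hence
$$
L/N\ge-\sum_l\operatorname{Var}_\rho\hat z_l .
$$
We show that this sum is at most $K_n^2\beta$. By continuity we may assume that $\rho$ has full rank.

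Let $\{O_i\}$ be an orthonormal basis of the zero-mean Hermitian operators for the inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}\rho AB$. For a rank-one POVM, put $x_a^2=\operatorname{tr}\rho M_a$ and $v_{a,i}=\langle O_i,M_a\rangle/x_a$. Then $\sum x_a^2=1$ and $\sum x_av_a=0$.

For $O=\sum y_iO_i$, the Cauchy–Schwarz inequality gives
$$
\sum_a(y\cdot v_a)^2\le\sum_a\operatorname{tr}(M_aO\rho O)=|y|^2 .
$$
Moreover, $|v_a|^2=\operatorname{Var}_\rho(M_a)/x_a^2=\operatorname{tr}M_a-x_a^2$. Thus $\sum|v_a|^2=n$, which is the trace identity of Gill and Massar [14].

Apply Lemma 2 with its parameter $\epsilon$ set to $1/2$, so that $R=1$, and with $q_a=(x_a^2+|v_a|^2/n)/2$. Merging refined outcomes gives a distribution on strategies with $\mathbb E[z_lY_i]=\langle O_i,\hat z_l\rangle$, where $Y=K_ng$. Bessel's inequality yields
$$
\beta\ge\mathbb E|z|^2\ge K_n^{-2}\sum_{l,i}\langle O_i,\hat z_l\rangle^2=K_n^{-2}\sum_l\operatorname{Var}_\rho\hat z_l .
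$$
Therefore $L/E_{\max}\ge-K_n^2=-(1+o(1))\,d/(2\ln d)$.

## Appendix F: Limits of two-outcome measurements

### 1. Result 2(a)

Put $\lambda=\sqrt{2/\pi}$. For real $b$ and $c$,
$$
\mathbb E|bg_1+c|\ge\mathbb E|bg_1+cg_2|=\lambda\sqrt{b^2+c^2}. \tag{F1}
$$
The case $b=0$ is clear. For $b\ne0$, the derivative of the left side in $c$ vanishes at zero and is concave for $c\geq0$. The left side is therefore concave in $c^2$, and Jensen's inequality gives Eq. (F1).

Write the labels as $\pm u_\alpha$ and $\pm c_\alpha$, and let $A_\alpha=M_{\alpha+}-M_{\alpha-}$. With the basis $\{O_i\}$ of Appendix E, define
$$
B_{li}=\langle O_i,\hat z_l\rangle,\qquad V=\sum_l\operatorname{tr}\rho\hat z_l^2=|\bar z|^2+\operatorname{tr}BB^T,\qquad\bar w=\operatorname{tr}\rho\hat w .
$$
Insert $y=\lambda(\bar z+Bg)$ in Eq. (A1), average over $g$, and use Eq. (F1):
$$
\beta\ge\lambda\sum_\alpha\sqrt{4\lambda^2|B^Tu_\alpha|^2+(2\lambda\bar z\cdot u_\alpha-c_\alpha)^2}-\lambda^2V .
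$$
The vector with components $\langle O_i,A_\alpha\rangle$ and $\operatorname{tr}\rho A_\alpha$ has squared length $\operatorname{tr}\rho A_\alpha^2\le1$. Applying the Cauchy–Schwarz inequality with this vector to each square root gives
$$
\beta\ge\lambda(2\lambda V-\bar w)-\lambda^2V=\lambda^2V-\lambda\bar w .
$$
Reversing the sign of all $c_\alpha$ leaves $\beta$ unchanged, so $\beta\ge(2/\pi)(V+|\bar w|)$. Since $L/N\ge\beta+\bar w-V$, the result follows.

### 2. Result 3(c)

For a unit vector $\nu$ and $t\ge0$, the positive part of $\nu\cdot X/2-t\rho$ has trace
$$
\Psi(t)=\tfrac12\Big[\sqrt{1+D^2t^2}-(p_0+p)t\Big]_+ .
$$
This function is convex and nonincreasing. It has $\Psi'(0)\ge-1/2$ and vanishes for $t\ge1/(2\sqrt{p_0p})$. Hence there is a random variable $R'\ge0$ with $\mathbb E(R'-t)_+=2\Psi(t)$. Its second moment is $4\int_0^\infty\Psi\,dt=1/s_1$.

Let $Y=\sqrt{\pi/2}\,R'g$, with $g$ independent of $R'$. Jensen's inequality, conditioned on $R'$ and on $\nu\cdot g>0$, gives $\mathbb E(\nu\cdot Y-t)_+\ge\Psi(t)$.

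Consider a POVM $\{M,\mathbb 1-M\}$ with $q=\operatorname{tr}\rho M\in(0,1)$. Write $\operatorname{Re}\langle0|M|i\rangle=m\nu_i$ with $m\ge0$. Then
$$
m\le tq+\mathbb E(\nu\cdot Y-t)_+\quad\text{for all real }t. \tag{F2}
$$
For $t\ge0$ this follows from $m-tq\le\Psi(t)$. For $t<0$, apply the same bound to $\mathbb 1-M$ and $-\nu$, and use the symmetry of $Y$.

Let $\phi$ select the largest values of $\nu\cdot Y$ with total probability $q$, using a fractional value at the threshold $t$ if necessary. By symmetry,
$$
\mathbb E[\phi Y]=\big[tq+\mathbb E(\nu\cdot Y-t)_+\big]\nu .
$$
By Eq. (F2), a convex combination of $\phi$ and the constant $q$ has correlation exactly $m\nu$ with $Y$. Thus Eq. (E1) holds for all two-outcome POVMs with $J=\pi/(2s_1)$. The construction of Appendix E then gives a local model whenever $s<2s_1/\pi$.
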